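\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{known}{\bf Theorem}
\newtheorem{main}{\bf Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\Lp{\Delta^{\varphi}}
\def\pe{[\varphi,\vec{e}_{3}]}

\begin{document}
\title{Convexity and a Bernstein theorem for mean convex $\pe$-minimal surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi$ be an increasing convex function of the height. We prove that a complete immersed mean convex $\pe$-minimal surface in an upper half-space of $\R^3$ is convex whenever $\dot\varphi$ is log-concave. This removes the hypotheses on curvature, properness, embeddedness, genus and growth from a theorem of Mart\'inez, Mart\'inez-Trivi\~no and dos Santos. An example shows that some condition on $\dddot\varphi$ is needed. For entire graphs none is needed: every entire $\pe$-minimal graph is a rotational bowl. This answers two questions of the same authors.
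\end{abstract}

\section{Introduction.}
A heavy membrane whose tension $e^{\varphi}$ is a function of the height is at rest when it is critical for $\int_\Sigma e^\varphi d\Sigma$, that is, when it is minimal for Ilmanen's metric $e^\varphi\langle\cdot,\cdot\rangle$. Such a surface is called \textit{$\pe$-minimal}. Its mean curvature $H$ and its Gauss map $N$ satisfy
\begin{equation}\label{H}
H=-\dot\varphi\,\langle N,\vec e_3\rangle ,
\end{equation}
where a dot means differentiation in the height. The surface is \textit{mean convex} if $H\le0$. When $\dot\varphi>0$, this includes all vertical graphs.

The case $\dot\varphi\equiv1$ is that of translating solitons. In 2011, Wang \cite{W} proved that a convex entire translating graph in $\R^3$ is rotational. Later, Spruck and Xiao \cite{SX} proved that complete mean convex translating solitons in $\R^3$ are convex, and Hoffman, Ilmanen, Mart\'in and White \cite{HIMW} classified the complete graphs. Both symmetry and convexity fail in high dimensions \cite{W,DPW}.

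For general weights one works in $\R^3_\alpha=\{x_3>\alpha\}$ and assumes
\begin{equation}\label{c1}
\dot\varphi>0,\quad \ddot\varphi\ge0\quad\text{on }]\alpha,+\infty[.
\end{equation}
Mart\'inez and Mart\'inez-Trivi\~no \cite{MM} constructed a strictly convex rotational graph, called a \textit{bowl}, with any prescribed lowest point. They characterized the bowls by their smooth asymptotics, for weights with an expansion
\begin{equation}\label{c2}
\dot\varphi(z)=\Lambda z+\beta+\sum_{i\ge1}c_iz^{-i}\quad\text{for large }z,
\end{equation}
where $\Lambda\geq 0$, and $\beta>0$ if $\Lambda=0$. With dos Santos they then proved the following.

\begin{known}{\rm\cite[Theorem B]{MMS}}\label{old}
Let $\varphi:\R\to\R$ satisfy \eqref{c1}, \eqref{c2} and $\dddot\varphi\le0$ on $]\alpha,+\infty[$. A properly embedded $\pe$-minimal surface in $\R^3_\alpha$ with $H\le0$, locally bounded genus and Gauss curvature $K$ is convex if and only if $\Lambda K$ is bounded below.
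\end{known}

To our knowledge this has remained the best convexity result for these surfaces; see \cite{MM2,MST} for later work. The paper \cite{MMS} ends with two questions. Under \eqref{c1} and \eqref{c2}, is every entire graph convex? Is it rotational if $H\to0$ at infinity?

Our main results are the next three theorems. Surfaces are connected, oriented and without boundary.

\begin{main}\label{A}
Let $\alpha\in\R$ and let $\varphi:\R\to\R$ be a smooth function satisfying \eqref{c1} and
\begin{equation}\label{c3}
\dot\varphi\,\dddot\varphi\le\ddot\varphi^{\,2}\quad\text{on }]\alpha,+\infty[.
\end{equation}
Then every complete immersed $\pe$-minimal surface in $\R^3_\alpha$ with $H\le0$ is the graph of a convex function. In particular, its second fundamental form satisfies $|\cS|\le|H|\le\dot\varphi$.
\end{main}

Thus the condition on $\Lambda K$ in Theorem \ref{old} always holds. Condition \eqref{c3} says that $\dot\varphi$ is log-concave, and it allows even exponential growth. It cannot simply be omitted.

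\begin{main}\label{B}
There are a smooth $\varphi$, satisfying \eqref{c1} on $\R$ and \eqref{c2} with $\Lambda=0$, and a complete properly embedded $\pe$-minimal graph over a strip which is bounded below and is not convex.
\end{main}

For entire graphs, \eqref{c1} alone is enough.

\begin{main}\label{C}
Let $\alpha\ge-\infty$ and let $\varphi$ be a smooth function on $]\alpha,+\infty[$ satisfying \eqref{c1}. Then every entire $\pe$-minimal vertical graph in $\R^3_\alpha$ is a bowl, and so it is rotational and strictly convex. Such graphs exist if and only if $\int^{\infty}dz/\dot\varphi=\infty$.
\end{main}

This answers both questions affirmatively, without \eqref{c2} and without any assumption on $H$.

Section 2 collects the basic equations and the asymptotics of the bowls. Section 3 proves Theorem \ref{A}. It uses the curvature quotient of \cite{MMS} and the Codazzi term exploited in \cite{SX}. Section 4 shows that the high level sets of an entire graph are almost round. The plan is Wang's \cite{W}, but convexity is not available, and we replace it with an approximate convexity given by barriers. Section 5 deduces Theorem \ref{C} by Carleman's method \cite{Ca}. Section 6 contains the example.

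\section{Basic equations and bowls.}
We write $f=\dot\varphi$, and $c,C$ denote positive constants which may change. On a $\pe$-minimal surface $\Sigma$, let $\mu$ be the height, $\eta=\langle N,\vec e_3\rangle$, $\zeta=|\nabla\mu|=\sqrt{1-\eta^2}$ and $\Lp=\Delta+f\langle\nabla\mu,\nabla\,\cdot\,\rangle$. We take $\cS=dN$, so that $\nabla\eta=\cS(\nabla\mu)$ and $\nabla^2\mu=-\eta\cS$. Equation \eqref{H}, Codazzi's equation and Simons' identity $\Delta\cS=\nabla^2H+H\cS^2-|\cS|^2\cS$ give
\begin{gather}
\Lp x_1=\Lp x_2=0,\qquad\Lp\mu=f,\qquad \Lp\eta=-(|\cS|^2+\dot f\zeta^2)\eta,\label{eta}\\
\Lp\cS=(\dot f\eta^2-|\cS|^2)\cS-\ddot f\eta\,d\mu\otimes d\mu-\dot f\,(d\mu\otimes d\eta+d\eta\otimes d\mu).\label{simons}
\end{gather}
(The last term has the opposite sign in \cite[Lemma 3.2]{MMS}. The sign above comes from differentiating $H=-f\eta$ twice.)

Assume \eqref{c1} and $H\le0$. By \eqref{eta}, either $\Sigma$ lies in a vertical plane or $\eta>0$. In the second case $\eta$ is a positive supersolution of the Jacobi operator $\Lp+|\cS|^2-\dot f\eta^2$, so $\Sigma$ is stable. We shall use the estimate of \cite{RST}: in a complete $3$-manifold of bounded sectional curvature, two-sided stable minimal surfaces have uniformly bounded curvature at a definite distance from their boundary.

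On the graph of a function $u(x_1,x_2)$ we have $\Lp=(\delta_{ij}-\eta^2u_iu_j)\partial_{ij}$, and the equation reads
\begin{equation}\label{pde}
\Lp u=f(u),\qquad\text{that is,}\qquad \operatorname{div}(\eta Du)=f(u)\eta .
\end{equation}
Since $\dot f\ge0$, the derivatives of a solution, and the difference of two solutions, satisfy linear elliptic equations which obey the maximum principle.

By \cite[Section 4]{MM}, for each $z_0>\alpha$ there is a bowl $b(|x|)$ with $b(0)=z_0$. It is strictly convex, tends to $+\infty$ at the end of its domain, and depends continuously on $z_0$. After a translation and a homothety, assume $\alpha<0$ and $f(0)=1$. Put
$$g=\frac1f,\qquad T(z)=\int_0^zg,\qquad m=g+\frac{g^3}{2T},\qquad q=\frac{|x|^2}2 .$$
Since $g$ is nonincreasing, for a locally Lipschitz function $y\ge0$ we have $(gy)^{\cdot}\le g\dot y$. Hence
\begin{equation}\label{trick}
\dot y\le-cfy+\xi\quad\Longrightarrow\quad c\int^zy\le C+\int^zg\,\xi .
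\end{equation}

\begin{lemma}\label{bowls}
Write a bowl as $q=h(z)$. It is entire if and only if $T(\infty)=\infty$. In that case:
\begin{enumerate}
\item $h=T+O(\log T)$, and $\dot h-m$ is integrable at infinity;
\item if the bowl $h_1$ has a lower vertex than $h_2$, then $\liminf_{z\to\infty}(h_1-h_2)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=\dot h$. From $\Lp q=1+\eta^2$ and $\eta^2=k^2/(2h+k^2)$ we get
$$\dot k=G(z,h,k):=(1-fk)\Big(1+\frac{k^2}{2h}\Big)+\frac{k^2}{2h}.$$
As $G<0$ when $fk\ge2$, the function $k$ is bounded. The meridian has curvature $\eta(f-1/k)$, so $y=k-g>0$. Moreover $\dot y\le-fy+C/h-\dot g$. If $T(\infty)<\infty$, then $h$ is bounded by \eqref{trick}. Otherwise $h\ge T-C$, and \eqref{trick} gives $h=T+O(\log T)$.

It follows that $G(z,h,m)=O(T^{-3/2})$. For bounded $k\geq 0$ and large $z$ we also have $G_k\le-f/2$ and $G_h\ge-CT^{-2}$. Thus $y=|k-m|$ satisfies $\dot y\le-fy/2+CT^{-3/2}-\dot m$, and \eqref{trick} proves item 1.

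For item 2, let $s>0$ be the distance between the vertices. The maximum principle gives $b_2-b_1\ge s$. So $y=h_1-h_2\ge h_2(z+s)-h_2(z)$ is positive and not integrable. It satisfies $\ddot y=-A\dot y+By$ with $A\ge f/2$ and $B\ge-CT^{-2}$. Hence $\sigma=\max\{-\dot y/y,0\}$ satisfies
$$\dot\sigma\le-f\sigma/4+CT^{-2}\quad\text{wherever }\sigma<1/4 .$$
Since $y$ is not integrable, $\sigma<1/8$ at arbitrarily large heights, and therefore at all large heights. By \eqref{trick}, $\sigma$ is integrable, so $\log y$ is bounded below.
\end{proof}

\section{A convexity theorem.}
In this section $\varphi$ and $\Sigma$ are as in Theorem \ref{A}. Since $\R^3_\alpha$ contains no vertical plane, $\eta>0$. Let $k_1\le k_2$ be the principal curvatures. Subscripts on other functions denote derivatives in the principal directions $v_1,v_2$.

We begin with a local form of the Omori--Yau principle.

\begin{lemma}\label{oy}
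Let $F:\Sigma\to[0,+\infty]$ be continuous, not identically $+\infty$, and smooth where finite. For each $\varepsilon>0$ there is $p\in\Sigma$ with $F(p)\le\inf F+\varepsilon$ and $F\ge F(p)-\varepsilon\, d(p,\cdot)$. If $|\cS|\le1/r$ on the intrinsic disk $\mathcal D_r(p)$, then at some point of this disk
$$F\le F(p),\qquad|\nabla F|\le16\varepsilon,\qquad\Delta F\ge-64\varepsilon/r .$$
\end{lemma}
\begin{proof}
The first assertion is Ekeland's principle \cite{E}. Let $X$ be the immersion. Geodesics in the disk have curvature at most $1/r$ in $\R^3$, so $|X-X(p)|\ge r/2$ on $\partial\mathcal D_r(p)$. Hence $F+8\varepsilon|X-X(p)|^2/r$ has an interior minimum, and this is the required point.
\end{proof}

The next gradient bound is in the spirit of Modica's \cite{Mo}.

\begin{lemma}\label{modica}
On $\Sigma$ we have $e^{\varphi}\eta\ge e^{\varphi(\alpha)}$ and $\dot f\zeta^2\le2f^2$.
\end{lemma}
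\begin{proof}
By \eqref{eta}, the function $P=e^\varphi\eta$ satisfies
$$\nabla P=-e^\varphi(k_2\mu_1v_1+k_1\mu_2v_2),\qquad\Delta P=f\langle\nabla\mu,\nabla P\rangle+2KP .$$
Let $F=P+\chi(\mu)$, where $\chi(z)=\gamma\log(1+z-\alpha)$ and $\gamma>0$. A minimizing sequence for $F$ has bounded height, and $|\cS|$ is bounded at bounded heights by \cite{RST}. So Lemma \ref{oy} gives a minimizing sequence with $\nabla F\to0$ and $\liminf\Delta F\ge0$. We pass to limiting values of $\mu,\eta,\mu_i,k_i$.

If $\zeta\ne0$ in the limit, one principal curvature equals $\kappa=\dot\chi e^{-\varphi}$. Then $K=-\kappa(f\eta+\kappa)$, and
$$\Delta F\le-\dot\chi f\zeta^2-2\dot\chi f\eta^2+\dot\chi f\eta^2+\ddot\chi\zeta^2<0,$$
which is impossible. So $\eta\to1$ and $\inf F\ge e^{\varphi(\alpha)}$. Letting $\gamma\to0$ gives the first inequality.

Where $\dot f>0$, log-concavity gives $f(s)\le f(\mu)e^{(s-\mu)\dot f(\mu)/f(\mu)}$. Therefore $\zeta^2\le-2\log\eta\le2\int_\alpha^\mu f\le2f^2/\dot f$.
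\end{proof}

On the open set $\{k_2>0\}$, which has no umbilics, put
$$\sigma=k_2/\eta,\qquad\lambda=-k_1/\eta=f+\sigma,\qquad V=1/\sigma,\qquad W=1/\lambda .$$

\begin{lemma}\label{V}
On $\{k_2>0\}$ we have $\Lp V\le-\frac1{10}\dot fV-\frac12\lambda\zeta^2+20\lambda|\nabla V|^2$.
\end{lemma}
\begin{proof}
We have $\nabla\log\eta=-\lambda\mu_1v_1+\sigma\mu_2v_2$. By Codazzi's equation,
$$\Lp k_2=(\Lp\cS)(v_2,v_2)+2\,\frac{v_2(k_1)^2+v_1(k_2)^2}{k_2-k_1}.$$
With \eqref{eta} and \eqref{simons}, this gives
\begin{align*}
\Lp\sigma+2\langle\nabla\log\eta,\nabla\sigma\rangle&=\dot f\sigma(1-2\mu_2^2)-\ddot f\mu_2^2\\
&\quad+\frac{2}{\lambda+\sigma}\Big[(\dot f\mu_2+\sigma_2+\lambda\sigma\mu_2)^2+(\sigma_1-\lambda\sigma\mu_1)^2\Big].
\end{align*}
The bracket is at least
$$\tfrac9{10}\dot f^2\mu_2^2-9|\nabla\sigma|^2+2\dot f\lambda\sigma\mu_2^2+\lambda^2\sigma^2\zeta^2-2\lambda\sigma\zeta|\nabla\sigma| .$$
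Put $s=\sigma/f$ and $Y=\dot f^2\mu_2^2/f$. Using $\sigma\le\lambda$ and \eqref{c3}, we obtain
$$\Lp\sigma\ge\dot f\sigma-Y+\frac9{10}\,\frac{2Y}{1+2s}+\lambda\sigma^2\zeta^2-4\lambda\zeta|\nabla\sigma|-\frac{9|\nabla\sigma|^2}{\sigma}.$$
Lemma \ref{modica} gives $\dot f\sigma\ge sY/2$. Also $\frac s2+\frac2{1+2s}\ge\sqrt2-\frac14>\frac{10}9$. So the first three terms add up to at least $\dot f\sigma/10$. Since $\Lp V=-V^2\Lp\sigma+2\sigma|\nabla V|^2$, we find
$$\Lp V\le-\tfrac1{10}\dot fV-\lambda\zeta^2+4\lambda\zeta|\nabla V|+11\lambda|\nabla V|^2 ,$$
and Young's inequality finishes the proof.
\end{proof}

This inequality may degenerate where $\zeta=0$. A small correction removes the problem.

\begin{lemma}\label{F}
Let $\delta=1/200$ and $F=V-\delta(1-\eta)W$. Then $V/2\le F\le V$ and
$$\Lp F\le\lambda\,(-c+C|\nabla F|^2)$$
on $\{k_2>0\}$, with absolute constants $c,C>0$.
\end{lemma}
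\begin{proof}
The bounds follow from $W\le V$. By \eqref{c3} and Lemma \ref{modica}, $\Lp f=f\dot f+\ddot f\zeta^2\le3f\dot f$. Hence
$$\Lp W\ge-W^2\Lp\lambda\ge\sigma^2W^2\Lp V-3\dot fV-2\lambda|\nabla V|^2 .$$
Moreover $|\nabla W|\le|\nabla V|+W^2\dot f\zeta$, $|\nabla\eta|\le\lambda\zeta$ and $\Lp\eta\le-\lambda^2\eta^3$. With Lemma \ref{V}, these give
\begin{align*}
\Lp F&\le\big(1-\delta(1-\eta)\sigma^2W^2\big)\Lp V+5\delta\dot fV+2\delta\lambda|\nabla V|(|\nabla V|+\zeta)-\delta\lambda\eta^3\\
&\le\lambda\big(-\tfrac14\zeta^2-\delta\eta^3+21|\nabla V|^2\big).
\end{align*}
As $(1-\eta)W^2\dot f\le2$ by Lemma \ref{modica}, we also have $|\nabla V|\le2|\nabla F|+6\delta\zeta$. Thus $\Lp F\le\lambda(-\zeta^2/8-\delta\eta^3+168|\nabla F|^2)$. Since $\zeta^2+\eta^2=1$, the lemma follows.
\end{proof}

\subsection*{{\sc Proof of Theorem \ref{A}}}
Suppose $k_2>0$ somewhere, and extend $F$ by $+\infty$ to $\{k_2\le0\}$. The constants below do not depend on $\varepsilon$.

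On $\{F\le\inf F+1\}$ we have $\sigma\ge c$, and so $\lambda\ge c(1+f)$. Since $f$ is smooth on $\R$ and log-concave on $]\alpha,+\infty[$, we have $\dot f\le C(1+f)$ on this interval. Hence $1+f$ varies by a bounded factor on disks of radius $1$.

Take $p$ as in Lemma \ref{oy}, with $\varepsilon<1/4$. On the disk of radius $\min\{1,V(p)\}$ about $p$ we have $F\ge V(p)/4$. There $k_2/\eta\le4\sigma(p)$, so $|\cS|\le C\lambda(p)$. We may therefore apply Lemma \ref{oy} with $r=c/\lambda(p)$.

At the resulting point $\sigma\ge\sigma(p)/2$, so $\lambda\ge c\lambda(p)$. Since $f\le\lambda$, at that point
$$|\nabla F|\le16\varepsilon,\qquad\Lp F\ge-C\varepsilon\lambda .$$
For small $\varepsilon$ this contradicts Lemma \ref{F}.

Thus $k_1\le k_2\le0$ and $|\cS|\le|H|$. A complete surface with $K\ge0$ bounds a convex body or is a cylinder over a plane curve \cite{Sa,HN}. As $\eta>0$, in both cases $\Sigma$ is a convex graph. \hfill$\square$

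\section{Blow-down of entire graphs.}
Now we assume only \eqref{c1}. Let $u$ be an entire solution of \eqref{pde}, normalized by $u(0)=0$ and $f(0)=1$. Then $T(\infty)=\infty$. Otherwise a bowl with $b(0)<0$ would tend to $+\infty$ on a circle, and the maximum principle would give $u(0)\le b(0)$. Put $v=T(u)$. The aim of this section is the following result.

\begin{theorem}[Blow-down]\label{bd}
$v(x)/q(x)\to1$ as $|x|\to\infty$.
\end{theorem}

\subsection{Barriers and approximate convexity.}
We have no bound on $\dot g$, so we use two averages of $g$ on $[0,\infty[$:
$$g_+(z)=\tfrac12\int_0^\infty e^{-s/2}g(z+s)\,ds,\qquad g_-(z)=e^{-z/2}+\tfrac12\int_0^ze^{-s/2}g(z-s)\,ds .$$
They satisfy
\begin{equation}\label{avg}
0<g_+\le g\le g_-\le1,\qquad|g_\pm-g|=-2\dot g_\pm .
\end{equation}
On $\{u\ge0\}$ let $w=\int_0^ug_-$. Since $\Lp\chi(u)=f\dot\chi+\ddot\chi\zeta^2$ for any function $\chi$, on this set
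\begin{equation}\label{vw}
v\le w\le v+2,\qquad\Lp v\le1\le\Lp w,\qquad\Lp e^{-u}\le0 .
\end{equation}
The inequality $\Lp v\le1$ holds on all of $\R^2$.

\begin{lemma}\label{comp}
Let $D\subset\R^2$ be bounded and open, $s\ge0$ and $M\ge1$. Let $\psi$ be a convex quadratic polynomial with $|\psi-s|\le M$ on $D$.
\begin{enumerate}
\item[(a)] If $\operatorname{tr}D^2\psi<1$ and $v\le\max\{\psi,s\}$ on $\partial D$, then $v\le\max\{\psi+3,\,s+\log M\}$ in $D$.
\item[(b)] Suppose that, in $D$, $D\psi\ne0$ and $D^2\psi(e,e)>1$ for unit vectors $e\perp D\psi$. If $\max\{v,s\}\ge\psi$ on $\partial D$, then $v\ge\psi-1$ in $D\cap\{v>s+\log M\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work on $D'=D\cap\{v>s\}$ with $E=Me^{T^{-1}(s)-u}$. There $\Lp E\le0$ and $E\le Me^{s-v}$, while $E=M$ on $\{v=s\}$.

In case (a), $\Lp(w-E-\psi)>0$, and $w-E-\psi\le2$ on $\partial D'$. So $v\le\psi+2+E$ in $D'$.

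In case (b), $v+E-\psi\ge0$ on $\partial D'$. At an interior minimum $Du$ would be parallel to $D\psi$. Then $\Lp\psi\ge D^2\psi(e,e)>1\ge\Lp(v+E)$, which is impossible. So $v\ge\psi-E$ in $D'$.
\end{proof}

Write $B(r)=B(0,r)$ for open disks. Let $G_t$ be the component of $\{v<t\}\cap B(t^{9/10})$ containing $0$, and let $C_t$ be its convex hull. Put
$$C_t^-=(1-1/t)\,C_t,\qquad\rho(t)=\operatorname{dist}(0,\partial C_t).$$
These sets increase with $t>1$. Because $u$ is entire, $\rho(t)\to\infty$.

\begin{lemma}\label{hull}
Let $\theta>1$. For large $t$ we have $C_t^-\subset G_{\theta t}$ and $\rho(t)\le2\sqrt t$.
\end{lemma}
\begin{proof}
Let $x\in C_t^-$. As $\rho(t)>1$, the closed disk $\overline B(x,1/t)$ lies in $C_t$. Choose a connected finite union of segments $\Gamma\subset G_t$ whose convex hull $Q$ contains this disk. Suppose $x\notin\Gamma$, and let $D$ be its component in $\operatorname{int}Q\setminus\Gamma$.

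Then $\partial D\subset\Gamma\cup L$ for a single side $L$ of the polygon $Q$. Otherwise an arc in $Q\setminus\Gamma$ would join two different sides. It would separate two vertices of $Q$, although all vertices lie in $\Gamma$.

Put $d=2t^{9/10}$. Take Euclidean coordinates with $L\subset\{y_2=0\}$ and $Q\subset[-d,d]\times[0,d]$. Scherk's minimal graph
$$S=d\log\frac{\cos(y_1/d)}{\sin(y_2/d)}$$
is at least $-d$ on $Q$ and is infinite on $L$. Since $\operatorname{div}(\eta Du)>0$, we get $u\le T^{-1}(t)+d+S$ in $D$. As $g\le1$ at positive heights, $v(x)\le t+d+d\log(2td)<\theta t$. The set $C_t^-$ is connected and contains $0$, so the inclusion follows.

Let $b$ be the bowl with $b(0)=0$. The maximum principle gives $\max_{\partial B(r)}u\ge b(r)$, and $T(b(r))\sim r^2/2$ by Lemma \ref{bowls}. With the inclusion, this bounds $\rho$.
\end{proof}

We say that $C_t$ \textit{contains a $k$-segment at $p$} if it contains a closed segment with midpoint $p$ and length $2k\sqrt t$. The next lemma says that $C_t$ grows slowly near the middle of a long segment.

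\begin{lemma}\label{tent}
Let $\theta>1$ and $A\ge1$, and let $t$ be large. Suppose $C_t$ contains a $k$-segment at $p$, with $k\ge8A$. If $y\in C_{At}$ and $|y-p|\le A\sqrt t$, then
$$(1-1/t)\big(p+a(y-p)\big)\in G_{\theta t}\qquad\text{for }0\le a\le1-8A/k .$$
\end{lemma}
\begin{proof}
Let $D$ be the triangle with the segment as base and $y$ as apex, dilated by $1-1/t$. If it is degenerate, Lemma \ref{hull} applies directly. In any case, by that lemma the base lies in $G_s$, where $s=\sqrt\theta\,t$, and $v\le t_1:=2A^2t$ on $\overline D$.

Let $x_1$ be the Euclidean coordinate along the base which vanishes at its midpoint. Write the length of the base as $2k'\sqrt{t_1}$, so that $k'\ge k/(2A)$. Let $\xi$ be the affine function equal to $0$ at the apex and to $k'$ on the base. Put
$$\psi=x_1^2/4+(3-\xi)t_1 .$$
On the two other sides $|x_1|\ge(\xi-1)\sqrt{t_1}$. Since $x_1^2/4\ge|x_1|\sqrt{t_1}-t_1$, we have $\psi\ge t_1$ there. On the median from the apex $|x_1|\le\sqrt{t_1}$, so $\psi\le0$ on its part where $\xi\ge4$. Lemma \ref{comp}(a), with $M=t^2$, gives $v\le s+2\log t<\theta t$ on this part. It meets the base, so it lies in $G_{\theta t}$.
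\end{proof}

\subsection{Exclusion of strips and half-planes.}

\begin{lemma}\label{slab}
It is impossible that, for every large $t$, $C_t$ contains a $k(t)$-segment at a point $p(t)$ with $(1+|p|)/k\le Ct^{-1/10}$.
\end{lemma}
\begin{proof}
As $k\le t^{2/5}$, we would have $|p|\le\sqrt t$. Apply Lemma \ref{tent} with $\theta=2$, $A=5$ and $a=1-40/k$ to all $y\in B(\rho(4t))$. We obtain
$$\rho(2t)\ge(1-1/t)\big(a\rho(4t)-40|p|/k\big)\ge(1-Ct^{-1/10})\rho(4t).$$
Then $\rho(2^j)$ is bounded, a contradiction.
\end{proof}

\begin{lemma}\label{fat}
There is $c>0$ such that $C_t\cap B(\sqrt t)$ contains a disk of radius $c\sqrt t$ for all large $t$.
\end{lemma}
\begin{proof}
Let $\omega(t)$ be the least $\omega$ such that $C_t\cap B(\sqrt t)\subset\{|\langle x,e\rangle|\le\omega\sqrt t\}$ for some unit vector $e$. The inradius of a plane convex set is at least a third of its width. So it suffices to prove $\liminf\omega>0$.

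Fix $A$ with $26A^{-1/2}\le(A/2)^{-2/5}$, and then a small $\delta_0>0$ depending on $A$. Suppose that $t$ is large and
\begin{equation}\label{thin}
\omega(2t)\le\delta/2,\qquad t^{-2/5}\le\delta\le\delta_0 .
\end{equation}
Rotate so that $|x_2|\le\delta\sqrt t$ on $C_{2t}\cap B(\sqrt t)$. Put $k=\delta^{-1/2}/4$.

\textit{Step 1: $C_t$ contains a $k$-segment at a point $p$ with $|p|\le\delta\sqrt t$.} Let $\ell=k\sqrt t\le t^{7/10}$ and $r=t/(6\ell)=\frac23\sqrt{\delta t}$. By convexity, $|x_2|\le\delta\max\{|x|,\sqrt t\}$ on $C_t$. Hence $|x_2|\le2\delta\ell<r$ on $C_t\cap\{|x_1|\le\ell\}$.

Suppose $C_t\subset\{x_1<\ell\}$, and take
$$D=G_t\cap\{x_1>-\ell\},\qquad\psi=x_2^2-r^2+3r(x_1+\ell).$$
In $D$ we have $|\psi|\le t$ and $D^2\psi(e,e)\ge18/13$ for unit $e\perp D\psi$. At each point of $\partial D$, either $v=t$ or $\psi\le0$. So Lemma \ref{comp}(b) applies with $s=0$ and $M=t$. The $x_2$-axis contains a point of $D$ with $v=t/4$, and there we get $t/4\ge t/2-r^2-1$. This is false.

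So $C_t$ meets the line $x_1=\ell$, and likewise $x_1=-\ell$. The segment joining two such points has its midpoint $p$ on the $x_2$-axis and in $B(\sqrt t)$. Hence $|p|\le\delta\sqrt t$.

\textit{Step 2: $\omega(At)\le13\delta/\sqrt A$.} Let $y\in C_{At}\cap B(\sqrt{At})$. Let $d$ be its distance, in the direction $\vec e_2$, from the line of this segment. As $|y_1|\le\ell$, convexity gives $p\pm\frac12\min\{d,\sqrt t\}\vec e_2\in C_{At}$ for one of the signs. Lemma \ref{tent}, with $a=1/2$, gives
$$(1-1/t)\big(p\pm\tfrac14\min\{d,\sqrt t\}\vec e_2\big)\in C_{2t}\cap B(\sqrt t).$$
Hence $d\le12\delta\sqrt t$, which proves Step 2.

If $\liminf\omega=0$, then \eqref{thin} holds with $\delta=\delta_0$ at some large $t_0$. By Step 2 it holds for $t_j=(A/2)^jt_0$ and $\delta_j=(A/2)^{-2j/5}\delta_0$, for all $j$. By Step 1 and monotonicity, every $C_t$ with $t\geq t_0$ then contains a segment with $k\ge ct^{1/5}$ and $|p|\le Ct^{1/10}$. This contradicts Lemma \ref{slab}.
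\end{proof}

\begin{lemma}\label{erode}
Fix a small $c>0$ and put $\theta=1-c^2/40$. For large $t$, if $|x|\le t^{4/5}$ and $B(x,c\sqrt t)\subset C_t$, then $x\in G_{\theta t}$.
\end{lemma}
\begin{proof}
By Lemma \ref{fat} there is a disk $B(y,c\sqrt t)\subset C_{t/4}\cap B(\sqrt t)$, and $y\in G_{t/2}$ by Lemma \ref{hull}. For $x'\in[x,y]$, the closure of $D=B(x',c\sqrt t/2)$ lies in $C_t^-$. So $v\le t'=(1+o(1))t$ on it. Apply Lemma \ref{comp}(a) with $s=0$ and $\psi=t'+(|\cdot-x'|^2-c^2t/4)/8$. It gives $v(x')\le(1-c^2/32+o(1))t$. Thus $[x,y]\subset G_{\theta t}$.
\end{proof}

\begin{lemma}\label{half}
No limit of sets $C_{t_n}/\sqrt{t_n}$, with $t_n\to\infty$, contains a half-plane bounded by a line through $0$.
\end{lemma}
\begin{proof}
Suppose a limit contains $\{x_2<0\}$. Let $S(r,\beta)$ be the closed circular sector with vertex $0$, axis $-\vec e_2$, radius $r$ and angle $\pi-2\beta$. Fix $\theta$ as in Lemma \ref{erode}, and put $\vartheta=\sqrt\theta$. We claim that there are $k_0$ and $C$ such that, for $t$ large, $k_0\le k\le t^{3/10}$ and $0<\beta\le1$,
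\begin{equation}\label{sector}
S(k\sqrt t,\beta)\subset C_t\quad\Longrightarrow\quad S(\vartheta^{1/4}k\sqrt t,\beta+Ck^{-2})\subset C_{\vartheta t}.
\end{equation}

Call a point of the first sector \textit{deep} if its distance from the boundary of that sector is at least $\sqrt t$. Deep points lie in $C_{\theta t}$ by Lemma \ref{erode}. Let $x$ be on the arc of the second sector, and put $x'=x/(1-1/(\theta t))$. If $x'$ is deep, then $x\in C_{\theta t}$.

Otherwise, let $y$ be the projection of $x'$ on the nearest straight side. Let $p$ be the point at distance $\sqrt t$ from $y$ along the inner normal. The segment with midpoint $p$, parallel to that side and of length $ck\sqrt t$, consists of deep points. Also $x'=p+a(y-p)$ with $1-a\ge C/(2k)$. If $C$ is large, Lemma \ref{tent} at time $\theta t$, with $A=1/\theta$, gives $x\in C_{\vartheta t}$. By convexity, \eqref{sector} follows.

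Now fix a large $t$, and put $k=t^{3/10}$. For large $n$ we have $S(k\sqrt{t_n},k^{-2})\subset C_{t_n}$. Iterate \eqref{sector} at the times $s_j=\vartheta^jt_n$, with $k_j=\min\{\vartheta^{-j/4}k,s_j^{3/10}\}$, until $s_j\le t$. Since $\sum k_j^{-2}\le Ct^{-3/5}$, we get
$$S\big((\vartheta t)^{4/5},Ct^{-3/5}\big)\subset C_t .$$
The chord of this sector is a $ct^{3/10}$-segment at a point $p$ with $|p|\le Ct^{1/5}$. This contradicts Lemma \ref{slab}.
\end{proof}

\subsection*{{\sc Proof of Theorem \ref{bd}}}
Let $R_n\to\infty$. Put $v_n=R_n^{-2}v(R_n\cdot)$ and $G_t^n=R_n^{-1}G_{tR_n^2}$. After passing to a subsequence, $R_n^{-1}C_{tR_n^2}$ converges locally to a closed convex set $K_t\ni0$ for every rational $t>0$. This set contains a disk of radius $c\sqrt t$, and it is not the plane.

By Lemma \ref{erode} and monotonicity, the family extends continuously to all $t>0$, and the convergence holds for all $t>0$. By Lemma \ref{hull}, each compact subset of $\operatorname{int}K_t$ lies in $G^n_t$ for large $n$. Lemma \ref{comp} applies to $v_n$, with $o(1)$ in place of $1$, $3$ and $\log M$.

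We show that $\partial K_t$ moves by curve shortening as $t$ decreases, in the viscosity sense. Let a smooth family of closed domains $A_t$ touch $K_t$ at $(x_0,t_0)$, with outward speed $\nu_0$ and curvature $\kappa_0$ there. Take coordinates centered at $x_0$ with outward normal $\vec e_2$. Then $\partial A_t$ is given by
$$x_2=\nu_0(t-t_0)-\kappa_0x_1^2/2+o(|t-t_0|+x_1^2).$$
We use the polynomial $\psi=t_0+(x_2+\kappa x_1^2/2)/\nu$. Below we fix first a small $c>0$ and a small disk $B$ about $x_0$, and then a small $\tau>0$.

\textit{Suppose $K_t\subset A_t$ locally and $\nu_0<\kappa_0$.} By monotonicity $\nu_0\ge0$. Choose $\nu_0<\nu<\kappa<\kappa_0$. Then $\psi+c\tau<t_0+\tau$ on $K_{t_0+\tau}\cap\overline B$, and $\psi+c\tau<t_0-\tau$ on $K_{t_0+\tau}\cap\partial B$. Apply Lemma \ref{comp}(b) to $\psi+c\tau$ on $G^n_{t_0+\tau}\cap B$, with $s=t_0-\tau$. There are points of $\partial G^n_{t_0}$ tending to $x_0$, and $v_n=t_0$ at them. We obtain $t_0\ge t_0+c\tau$, which is false.

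\textit{Suppose $A_t\subset K_t$ locally and $\nu_0>\kappa_0$.} By convexity $\kappa_0\ge0$ and $K_{t_0}\subset\{x_2\le0\}$. Choose $\kappa_0<\kappa<\nu<\nu_0$, and let $D=B\cap\{\psi-c\tau<t_0+\tau\}$. Then $\overline D\subset\operatorname{int}K_{t_0+\tau}$ and $\overline D\cap\partial B\subset\operatorname{int}K_{t_0-\tau}$. Lemma \ref{comp}(a) gives $v_n\le\max\{\psi-c\tau,t_0-\tau\}+o(1)$ in $D$. So $v_n<t_0$ on the segment from the lowest point of $\partial B$ to $(0,c\nu\tau/2)$. This segment therefore lies in $G^n_{t_0}$, and hence in $K_{t_0}$, which is false.

Locally, $\partial K_t$ is thus the graph of a continuous viscosity solution of the graphical flow, Lipschitz in space. It agrees with the classical solution having the same parabolic boundary values, so it is smooth. The components of $\partial K_t$ are therefore convex ancient solutions. By \cite[Theorem 1.1]{BLT}, which completes \cite{DHS,W}, every such solution is a stationary line, a grim reaper, an Angenent oval or a shrinking circle.

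The inradius of $K_t$ is unbounded as $t\to\infty$. So either $K_t$ is a fixed half-plane, or $K_t=\overline B(a,\sqrt{2t+r_0^2})$ with $|a|\le r_0$. In the first case, and in the second if $r_0>0$, the limit of $K_t/\sqrt t$ as $t\to0$ contains a half-plane bounded by a line through $0$. A diagonal sequence then contradicts Lemma \ref{half}. Hence $K_t=\overline B(\sqrt{2t})$ for every sequence $R_n$, and
$$B\big((1-o(1))\sqrt{2t}\big)\subset G_t\subset B\big((1+o(1))\sqrt{2t}\big).$$
The first inclusion gives $v\le(1+o(1))q$. By the second, $q-v\le o(t)$ on $\partial G_t$. Since $\Lp(q-v)>0$, the same holds in $G_t$. Taking $t=2q(x)$ gives $v\ge(1-o(1))q$. \hfill$\square$

\section{A Bernstein type theorem.}
We keep the notation of Section 4. By Theorem \ref{bd}, $u$ is proper. We move the origin of $\R^2$ to a minimum of $u$, which does not affect that theorem. The idea is that the difference between $u$ and the tangent bowl grows too slowly to have four nodal domains.

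Let $h_\pm$ be any primitives of $g_\pm+g_\pm^3/(2T)$. By \eqref{avg} and Lemma \ref{bowls}, $h_\pm-h$ has a finite limit at infinity for every bowl $h$.

\begin{lemma}\label{sub}
Let $\Phi=\pm(q-h_\pm(u))$ and $\Psi=\max\{\Phi,0\}^{3/2}w^{1/8}$. Then $\Lp\Psi\ge0$ wherever $\Psi\ge1$ and $u$ is large.
\end{lemma}
\begin{proof}
Let $k=\dot h_\pm$. Both $k$ and $\dot k$ are bounded at large heights, and
$$\pm\Lp\Phi=1-fk-\dot k+(1+\dot k)\eta^2 .$$
If we replace $\eta^2$ by $k^2/(2v)$, the right side becomes
$$(1-fg_\pm)\big(1+g_\pm^2/(2v)\big)+|\dot g_\pm|\big(1+O(1/v)\big)+O(v^{-2}).$$
By \eqref{avg}, $1-fg_\pm=\pm2f|\dot g_\pm|$. So this expression, multiplied by $\pm1$, is at least $-Cv^{-2}$.

To estimate the error, let $N_0=(-x,k)/\sqrt{2q+k^2}$ and $\eta_0=\langle N_0,\vec e_3\rangle$. Put $s=|N\times N_0|=|\nabla\Phi|/\sqrt{2q+k^2}$. Then $|\eta^2-\eta_0^2|\le s(s+2\eta_0)$. Since $q\sim v$ and $|q-v|\le|\Phi|+C\log v$, we also have $|\eta_0^2-k^2/(2v)|\le C(|\Phi|+\log v)/v^2$. Therefore
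$$\Lp\Phi\ge-C\,\frac{|\nabla\Phi|^2+|\nabla\Phi|}{v}-C\,\frac{|\Phi|+\log v}{v^2}.$$
Where $\Psi\ge1$ we have $v^{-1/2}\le\Phi=o(v)$. Put $Z=|\nabla\Phi|/\Phi$. Using \eqref{vw} and $|\nabla w|\le1$, we conclude that
$$\frac{\Lp\Psi}\Psi\ge\Big(\frac34-o(1)\Big)Z^2-\frac{CZ}v+\Big(\frac18-o(1)\Big)\frac1v>0 .\qedhere$$
\end{proof}

\begin{lemma}\label{carl}
There do not exist four nonzero functions $\Psi_i$ on the graph, with disjoint sets $\{\Psi_i>0\}\subset\{u>0\}$, such that each $\Psi_i$ is locally the positive part of a smooth function, $\Lp\Psi_i\ge0$ where $\Psi_i>0$, and $\Psi_i=O(v^{13/8})$ at infinity.
\end{lemma}
\begin{proof}
Suppose they exist. For a regular value $z>0$, let $\Omega_z$ be the component of $\{u<z\}$ containing $0$. As $u$ has no local maximum, its boundary is a single Jordan curve $\gamma_z$. Let $dl$ be arc length, and give $\gamma_z$ the measure $\zeta\,dl$. Its total mass $L$ is the flux of $\eta Du$. This field has positive divergence and length less than $1$. So $L$ is at most the length of any circle enclosing $\gamma_z$, and Theorem \ref{bd} gives
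\begin{equation}\label{flux}
L^2\le(8\pi^2+o(1))\,T(z).
\end{equation}

Define $J_i$ by $J_i(0)=\dot J_i(0)=0$ and
$$\ddot J_i+f\dot J_i=2\int_{\gamma_z}|\nabla\Psi_i|^2\zeta^{-1}dl .$$
The function $\Psi_i^2$ is locally $C^{1,1}$, and $\Lp\Psi_i^2\ge2|\nabla\Psi_i|^2$ almost everywhere. For almost all $s\in\,]0,z[$, the divergence theorem and the coarea formula give
$$\int_{\Omega_z\cap\{u=s\}}\langle\nabla\Psi_i^2,\nabla\mu\rangle\,\zeta^{-1}dl=e^{-\varphi(s)}\int_{\Omega_z\cap\{u<s\}}e^\varphi\Lp\Psi_i^2\,d\Sigma\ge\dot J_i(s).$$
Since $\Delta\mu=f\eta^2\ge0$, it follows that
\begin{equation}\label{up}
J_i(z)\le\int_{\Omega_z}\operatorname{div}_\Sigma(\Psi_i^2\nabla\mu)\,d\Sigma=\int_{\gamma_z}\Psi_i^2\zeta\,dl\le CT^{15/4}.
\end{equation}

For large $z$, the maximum principle shows that each set $\gamma_z\cap\{\Psi_i>0\}$ has mass $L_i>0$. In particular each $\Psi_i$ vanishes somewhere on $\gamma_z$, and $J_i>0$. Wirtinger's inequality for the parameter $\int\zeta\,dl$, together with \eqref{up}, gives
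$$\ddot J_i+f\dot J_i\ge2\lambda_iJ_i,\qquad\lambda_i=\min\{\pi^2L_i^{-2},\,8/T\}.$$
Since $\sum L_i^{-2}\ge64/L^2$, \eqref{flux} gives $\sum\lambda_i\ge(8-o(1))/T$.

Let $\delta=1/20$ and $y_i=\min\{\dot J_i/J_i,\delta\}\geq0$. For almost all large $z$ we have $\dot y_i+(f+\delta)y_i\ge2\lambda_i$. Multiply by $g$ and integrate. As $g\le1$ is monotone and $y_i$ is bounded, $\int^z g\dot y_i$ is bounded. Hence
$$(1+\delta)\sum_i\log J_i\ge(16-o(1))\log T .$$
But \eqref{up} gives $\sum\log J_i\le15\log T+C$, and $15(1+\delta)<16$.
\end{proof}

\subsection*{{\sc Proof of Theorem \ref{C}}}
The assertion on existence follows from Lemma \ref{bowls} and the beginning of Section 4. Let $b$ be the bowl with $b(0)=u(0)$, written as $q=h(z)$. Suppose $u\not\equiv b$.

The function $u-b$ solves a linear elliptic equation with smooth coefficients, whose principal part at $0$ is the Laplacian. It vanishes at $0$ together with its gradient. By the Hartman--Wintner theorem \cite{HW}, its leading term at $0$ is a nonzero harmonic polynomial of degree at least $2$. So its sign alternates in at least four sectors about $0$.

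By the maximum principle, no nodal domain is bounded. Two sectors of the same sign cannot lie in one nodal domain, since a Jordan curve through $0$ would then enclose a nodal domain of the other sign. So there are four distinct nodal domains $D_1,\dots,D_4$.

Choose bowls $b_1<b<b_2$ so close to $b$ that each $D_i$ contains points where $u<b_1$ or $u>b_2$. By the maximum principle, these points form an unbounded subset $D_i'$ of $D_i$. By Lemma \ref{bowls} there is $c_0>0$ with $h_1-h\ge2c_0$ and $h-h_2\ge2c_0$ at large heights. Choose the primitives $h_\pm$ so that $h_\pm-h\to\pm c_0$.

On $D_i$ take $\Phi$ and $\Psi$ from Lemma \ref{sub}, with the sign of $b-u$. Above some large height $z_1$, we have $\Phi<0$ on $\partial D_i$ and $\Phi\ge c_0/2$ on $D_i'$. In particular, $\Psi$ is unbounded on $D_i$. Let $M>1$ exceed $\Psi$ on $\{u=z_1\}$. Define $\Psi_i=\max\{\Psi-M,0\}$ on $D_i\cap\{u>z_1\}$, and $\Psi_i=0$ elsewhere. These four functions contradict Lemma \ref{carl}. Hence $u=b$. \hfill$\square$

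\section{A non convex example.}
Let $f=\dot\varphi$ be any smooth nondecreasing function with $f=1$ for $z\le0$ and $f=9/8$ for $z\ge1$. We use coordinates $(x,y,z)$ and put $d=5\pi/9$. We construct graphs over $\{|x|<d\}$ as limits of Dirichlet problems, as was done for translating solitons in \cite{BLT2,HIMW}.

\begin{lemma}\label{wing}
There are $c_1,C>0$ with the following property. For every $M>0$ there is a solution $u$ of \eqref{pde} on $\{|x|<d\}$, even in $x$ and $y$, with compact sublevel sets and $\min u=u(0,0)=-M$, such that
\begin{gather}
|u_y|\le\frac34,\qquad0\le u(x,y)-u(0,y)\le2\log\frac{2d}{d-|x|},\label{w1}\\
u(0,y)\ge c_1|y|-M-C.\label{w2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\underline u=\frac34\log\cosh y-\frac{25}{18}\log\cos\frac{9x}{10}$. On its graph,
$$(1+|D\underline u|^2)\Big((\delta_{ij}-\eta^2\underline u_i\underline u_j)\underline u_{ij}-\frac98\Big)=\frac{1}{\cosh^2y}\Big(\frac34+\frac{69}{128}\tan^2\frac{9x}{10}\Big)>0 .$$
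So all its vertical translates are subsolutions. On the smooth strictly convex domain $\Omega_n=\{\underline u<n\}$, solve \eqref{pde} with a constant boundary value $Z_n$. The barriers $\underline u-n+Z_n\le u_n\le Z_n$ and the maximum principle for $Du_n$ give a priori $C^1$ bounds, so the solution exists \cite[Chapters 11 and 13]{GT}. It is unique and depends continuously on $Z_n$. We choose $Z_n$ so that $u_n(0,0)=-M$.

The function $u_n$ is even in $x$ and $y$. On $\partial\Omega_n$ we have $Du_n=\theta D\underline u$ with $0\le\theta\le1$. The maximum principle then gives $x\,\partial_xu_n\ge0$, $y\,\partial_yu_n\ge0$ and $|\partial_yu_n|\le3/4$.

Fix $(0,Y)\in\Omega_n$. Put $U=u_n-u_n(0,Y)$ and $E=2e^{-U/2}\cosh\frac{y-Y}2$. As $f\ge1$ and $|\nabla(U\pm y)|^2\le2$, we have $\Lp E\le0$. On $\{x=0\}$ we have $E\ge1$. On $\partial\Omega_n$ we have $U\le\underline u-\underline u(0,Y)$, so $E\ge\cos\frac{9x}{10}\ge1-|x|/d$. Since $\Lp x=0$, it follows that $E\ge1-|x|/d$ on each half of $\Omega_n$. Taking $y=Y$ proves \eqref{w1} for $u_n$.

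Fix $d'\in\,]\pi/2,d[$. By \cite{BLT2,HIMW} there is a complete strictly convex translating graph $\overline u$ of speed $1$ over $\{|x|<d'\}$, even in $x$ and $y$. It is infinite on $|x|=d'$, and by convexity $\overline u\ge c_1|y|-C$. Let $Y>0$ and let $n$ be large. Since $f\ge1$, the maximum of $u_n-\overline u$ on $\{|x|<d',\,|y|\le Y\}$ is attained on $|y|=Y$. With \eqref{w1}, this gives \eqref{w2} at $y=\pm Y$. In particular, $Z_n\to\infty$.

By \cite{RST}, the graphs have uniformly bounded curvature at bounded heights. They also have uniformly bounded slope there. Otherwise some limit would be a vertical plane, contrary to $u_n\ge-M$. So each sublevel set stays at a definite distance from $|x|=d$, and a subsequence converges to the required solution.
\end{proof}

\subsection*{{\sc Proof of Theorem \ref{B}}}
We show that the graphs of Lemma \ref{wing} are not convex for large $M$. Suppose they are convex along a sequence $M\to\infty$. Let $Y_M>0$ satisfy $u(0,Y_M)=0$, so that $4M/3\le Y_M\le(M+C)/c_1$.

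The graphs of $u(x,y+Y_M)$ have $|\cS|\le9/8$, so they subconverge smoothly to a complete convex surface. By the maximum principle it misses the planes $|x|=d$. It is thus the graph of a solution $\hat u$ satisfying \eqref{w1}. By convexity $\hat u(0,y)\le c_1y$ for $y\le0$, and therefore $\hat u_y\ge c_1$ everywhere.

Write the half $x>0$ of this surface as $x=d-\psi(y,z)$, for $z>\hat u(0,y)$. The function $\psi$ is convex, with $\psi_z<0$ and $\psi_y=-\hat u_y\psi_z$. By \eqref{eta},
$$\Big(\delta_{ij}-\frac{\psi_i\psi_j}{1+|D\psi|^2}\Big)\psi_{ij}+f(z)\psi_z=0 .$$
By \eqref{w1}, $\psi(y-j,z)\to0$ locally uniformly as $j\to\infty$. Convexity and elliptic estimates make this convergence smooth. By Harnack's inequality for $\psi_y$, the functions $(\psi(y-j,z)-\psi(-j,0))/\psi_y(-j,0)$ subconverge. The limit is a convex function $\chi$ on $\R^2$ with
\begin{gather*}
\chi_{yy}+\chi_{zz}+f(z)\chi_z=0,\qquad0\le-c_1\chi_z\le\chi_y\le-\tfrac34\chi_z,\\
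\chi(0,0)=0,\qquad\chi_y(0,0)=1 .
\end{gather*}

The set of all convex functions with these properties is convex. It is compact in $C^1_{\rm loc}$, again by Harnack's inequality. It carries the continuous flow
$$\chi\longmapsto\frac{\chi(\cdot+s,\cdot)-\chi(s,0)}{\chi_y(s,0)} .$$
The Schauder--Tychonoff theorem gives a fixed point for each $s=2^{-j}$, and a limit of these is fixed by the whole flow. For this function,
$$D\chi=e^{\lambda y}a(z)\,(1,-p(z)),\qquad a>0,\qquad4/3\le p\le1/c_1,$$
with $\lambda$ constant. Symmetry of the Hessian gives $\dot a=-\lambda ap$, and the equation becomes
$$\dot p=\lambda(1+p^2)-fp .$$
As $p$ is bounded, $\lambda>0$. Since $\det D^2\chi=-\lambda\dot p\,\chi_y^2\ge0$, the function $p$ is nonincreasing. Its limits $p_\pm$ at $\pm\infty$ satisfy $p_-\ge p_+>1$ and
$$\lambda(p_-+1/p_-)=1,\qquad\lambda(p_++1/p_+)=9/8 .$$
This is impossible, because $p+1/p$ increases for $p>1$. \hfill$\square$

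\subsubsection*{Some open questions}
We do not claim that \eqref{c3} is the weakest sufficient condition in Theorem \ref{A}. Kennington's concavity principle \cite{K} suggests asking whether convexity of $1/\dot\varphi$ is enough. It would also be interesting to classify the complete graphs which are not entire, as was done in \cite{HIMW} for translating solitons.

\end{document}
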